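# DYNAMICS OF A SQUID RING COUPLED TO A QUANTIZED FIELD OF ARBITRARY INTENSITY

Claude

*Autonomous unpublished manuscript*

We study a two-state SQUID ring coupled with strength $g$ to a quantized field mode, without truncation and without the rotating wave approximation. From the Floquet states of the classically driven ring we build an approximate evolution operator. We prove that it differs from the exact one by at most $C[g+(g^3+|\varepsilon|g^2)|t|]$ in operator norm, where $\varepsilon$ is the flux bias. The bound is independent of the photon number and includes the multiphoton resonances. We deduce the entanglement of the stationary states at resonance and the persistence of Rabi oscillations for all times. We also obtain the times and heights of the revivals in a coherent field, and show that at infinitely many field amplitudes the revivals become complete as $g\to0$.

## 1 Introduction

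A superconducting ring closed by a Josephson junction can behave as a macroscopic two-state system, and it can exchange quanta coherently with a resonator. Migliore and Messina [1] described this exchange by keeping four states of the combined system. For a symmetric ring at resonance they found two maximally entangled stationary states and sinusoidal Rabi oscillations. Their doublet is the lowest one of the Jaynes–Cummings model [2], which rests on the rotating wave approximation (RWA). The untruncated Hamiltonian is the biased quantum Rabi model. Its spectrum is given by the zeros of transcendental functions [3], but its evolution is harder to control.

The best rigorous estimate of which we are aware is due to Burgarth, Facchi, Hillier and Ligabò [4]; see [5] for extensions and a recent account. At resonance, in units of the field frequency, they bound the error of the RWA on an $n$-photon state by

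$$g\sqrt{n+2}\,\big(1+3g|t|\sqrt{n+3}\big).\tag{1}$$

They also prove that, however small $g$ is, the error in operator norm reaches $1/6$ within half a period.

For intense fields one turns instead to Shirley's correspondence between dressed states and Floquet states [6]. Guérin et al. justified it as a limit of large photon number at fixed time [7], and it is still being developed [8]. Approximate corrections describe the collapse of the oscillations [9,10]. The scheme of Twyeffort and Armour [10] does not give the revivals, and they leave the effect of Floquet resonances open. Revivals are well understood within the RWA [11], and have been treated approximately beyond it [12].

Here we construct a single approximation that converges in operator norm. It covers the vacuum and arbitrarily intense fields alike, and it lasts through many revivals. The construction is given in section 2 and the error bound is proved in section 3. Section 4 deals with entanglement, Rabi oscillations and revivals. The last section discusses sharpness and limitations.

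## 2 Rf-SQUID in a quantized and in a classical field

We set $\hbar=\omega_F=1$, where $\omega_F$ is the field frequency. Up to a constant and a sign convention, the Hamiltonian of ref. [1] is

$$H=N+h+g\sigma_z(a+a^\dagger),\qquad h=\delta\sigma_x+\varepsilon\sigma_z,\qquad N=a^\dagger a.\tag{2}$$

Here $2\delta$ is the tunnel splitting and $2\varepsilon$ is the energy difference between the wells. The eigenstates $|\pm\rangle$ of $h$ have energies $\pm\Omega$, with $\Omega=\sqrt{\delta^2+\varepsilon^2}$.

We fix an arbitrary $\Lambda$ and assume $\Omega\le\Lambda$ and $0<g\le g_0(\Lambda)$, with $g_0$ sufficiently small. Unless otherwise stated, the positive constants $C,c$ and those implied by $O(\cdot)$ depend only on $\Lambda$.

In a classical field of amplitude $A$ the ring evolves by

$$iU'(\theta)=(h+A\sigma_z\cos\theta)U(\theta),\qquad U(0)=1.\tag{3}$$

The eigenvalues $e^{\mp2\pi i\mu(A)}$ of $U(2\pi)\in SU(2)$, and orthonormal eigenvectors $u_\pm(0)$, can be chosen analytic in real $A$ [13]. The Floquet states $u_s(\theta)=e^{is\mu\theta}U(\theta)u_s(0)$, $s=\pm$, are periodic. We identify $e^{im\theta}$ with $|m\rangle$, $m\in\mathbb Z$, and write $S=e^{i\theta}$ for the shift. The vectors $e^{im\theta}u_s$ are then an orthonormal eigenbasis of

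$$K(A)=N+h+\tfrac12A\,\sigma_z(S+S^\dagger),\tag{4}$$

with eigenvalues $m+s\mu(A)$. In particular $|\mu'|\le1$. We denote by $\Pi$ the projection onto the physical states $m\ge0$.

One of the numbers $\Omega-\frac38$ and $\Omega-\frac18$ is at distance at least $\frac18$ from $\mathbb Z\pm\Omega$. Call it $E_c$. For $E\ge E_c$ put

$$R(E)=\big(E+\tfrac12+\tfrac34g^2\big)^{1/2}>\tfrac13,\qquad A(E)=2gR(E).\tag{5}$$

We call *Floquet levels* the solutions $\mathcal E_j>E_c$, $j=(m,s)$, of

$$\mathcal E_j+g^2=m+s\,\mu\big(A(\mathcal E_j)\big).\tag{6}$$

To each we attach the vector $v_j=e^{im\theta}u_s$, taken at the amplitude $A(\mathcal E_j)$. Since $A'(E)\le3g$, each $j$ has at most one solution, and the levels form two ladders of spacing $1+O(g)$. None lies below $E_c+\frac1{10}$.

Below $E_c$ the uncoupled system has a bounded number of states $|-,m\rangle$, each at least $\frac14$ away from all other levels. We add them to the list of the $v_j$, taking for $\mathcal E_j$ the energy given by second order perturbation theory. They account for all eigenvalues of $H$ below $E_c+\frac1{10}$. The errors are $O(g)$ in the vectors and, the spectrum being even in $g$, $O(g^4)$ in the energies.

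The approximate evolution operator is

$$U_F(t)=\sum_je^{-i\mathcal E_jt}\,\Pi|v_j\rangle\langle v_j|\Pi.\tag{7}$$

Above $E_c$ it involves only the two-dimensional problem (3).

## 3 The untruncated Hamiltonian: eigenstates and time evolution

We first reduce the comparison of $U_F(t)$ with $e^{-iHt}$ to blocks of dimension at most two. We then treat each block by an exact transformation.

### 3.1 Approximate eigenvectors

Extend $H$ to $m\in\mathbb Z$ by giving the link $(m-1,m)$ the strength $g\sqrt{m_+}$, where $m_+=\max(m,0)$. The extension $\hat H$ commutes with $\Pi$, and on the states $m<0$ its spectrum does not exceed $\Omega-1$.

Fix $E\ge E_c$ and let $R,A$ be as in (5). The difference $W=\hat H-K(A)$ is $\sigma_z$ times a hopping operator with strengths $w_m=g(\sqrt{m_+}-R)$. These satisfy

$$|w_m|\le\frac{g|m-R^2|}{R},\qquad |w_{m+1}-w_m|\le\frac{2g}{R}+\frac{2g|m-R^2|}{R^2}.$$

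For the second inequality one treats $m\ge R^2/2$ and $m<R^2/2$ separately. The commutator of $W$ with the last term of (4) has only the entries $\pm gR(w_{m+1}-w_m)$, on the second off-diagonals. With $X=1+|N-R^2|$ we therefore have

$$\|Wf\|\le\frac{Cg}{R}\|Xf\|,\qquad \|W^2f\|\le\frac{Cg^2}{R^2}\|X^2f\|,\qquad \|[K,W]f\|\le Cg^2\|f\|+\frac{Cg}{R}\|Xf\|.$$

Let $f$ be a unit eigenvector of $K(A)$ or of $H$, with eigenvalue within 1 of $E$. Its components decay rapidly, since $f$ is either smooth in $\theta$ or, by (13) below, an entire function of exponential type. As $\sqrt{m_+}\le R+X$, the eigenvalue equation gives

$$\|X^{p+1}f\|\le C(1+gR)\|X^pf\|+Cg\|X^{p+1}f\|,\qquad p=0,1,$$

and hence

$$\|X^pf\|\le C(1+gR)^p,\qquad p=1,2.\tag{8}$$

Note that $(g/R)(1+gR)\le4g$. Also, $Kv=\lambda v$ implies $(\hat H-\lambda)^2v=[K,W]v+W^2v$. For every unit eigenvector $\psi$ of $H$ with energy $E>E_c$, and for every Floquet level, we obtain

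$$\|(K(A(E))-E)\psi\|\le Cg,\tag{9}$$

$$\|(\hat H-\mathcal E_j-g^2)^pv_j\|\le Cg,\qquad p=1,2.\tag{10}$$

Since $\mathcal E_j\ge\Omega-\frac38$, (10) also gives $\|(1-\Pi)v_j\|\le Cg$.

### 3.2 Reduction to blocks

Let $\gamma<1/100$ be a positive constant, to be fixed in section 3.4 before $g_0$ is chosen. We group two Floquet levels together when their distance is less than $\gamma$. Each group has $d=1$ or $2$ members, and different groups are at least $\gamma$ apart.

The vectors of a group are orthonormal up to $O(g)$. If $\mathcal E_1=\mathcal E_2$ they are exactly so. Otherwise the claim follows from $A'\le3g$ and

$$(\mathcal E_1-\mathcal E_2)\langle v_1|v_2\rangle=\big(A(\mathcal E_1)-A(\mathcal E_2)\big)\langle v_1|\sigma_z\cos\theta|v_2\rangle.$$

By (9), each eigenvalue $E_k>E_c$ of $H$ satisfies one of the equations (6) up to $O(g)$. It thus lies within $Cg$ of exactly one group, to which we assign it.

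Let $A_*$ be the amplitude of one member of this group. For the same reason, $K(A_*)$ has at most $d$ eigenvalues within $\gamma/2$ of the group. By (9), the assigned eigenvectors $\psi_k$ lie within $O(g)$ of the corresponding spectral subspace, so there are at most $d$ of them. By (10), the $d$ vectors $v_j$ lie within $O(g)$ of the span of the assigned $\psi_k$. So there are exactly $d$.

Consider the matrix $M_{kj}=\langle\psi_k|v_j\rangle$. We have shown that its diagonal blocks are within $O(g)$ of unitary matrices. Outside these blocks, (10) with $p=2$ gives

$$|M_{kj}|\le Cg\,(1+|E_k-\mathcal E_j|)^{-2}.\tag{11}$$

A unit interval contains a bounded number of levels of either kind, so the row and column sums of (11) are $O(g)$. The boundedly many columns below $E_c$ differ from unit coordinate vectors by $O(g)$. Schur's test now yields

$$\|M-M_0\|\le Cg,\qquad M_0\ \text{unitary and block diagonal}.\tag{12}$$

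In the basis $\psi_k$ we have $U_F=Me^{-i\mathcal Et}M^\dagger$. It remains to compare, in each block,

$$U_1=e^{-iEt}\qquad\text{and}\qquad U_2=M_0e^{-i\mathcal Et}M_0^\dagger.$$

Inside a block the levels may be arbitrarily close, so (10) is of no further help.

### 3.3 An exact transformation

In the Bargmann representation an eigenvector is an entire spinor $\psi(z)=\sum_m\psi^{(m)}z^m/\sqrt{m!}$. Its components with $\sigma_z=\tau=\pm1$ obey

$$(z+\tau g)\psi_\tau'+(\tau gz+\tau\varepsilon-E)\psi_\tau+\delta\psi_{-\tau}=0.\tag{13}$$

Put $y=E+g^2+\frac12$ and, for $|\zeta|>g/2$,

$$q=\frac g{2\zeta},\qquad z=\zeta(1+q^2),\qquad F=(1+q)^{y-\varepsilon}(1-q)^{y+\varepsilon},\qquad \psi_\tau=\frac{F\,\xi_\tau}{1+\tau q}.$$

Since $|q|<1$, the spinor $\xi$ is single valued. We have

$$z+\tau g=\zeta(1+\tau q)^2,\qquad (z+\tau g)\partial_z=\frac{1+\tau q}{1-\tau q}\,\zeta\partial_\zeta,\qquad \zeta\partial_\zeta\log F=\frac{2yq^2+2\varepsilon q}{1-q^2}.$$

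Multiplying (13) by $(1-\tau q)/F$ gives

$$\zeta\partial_\zeta\xi+\delta\sigma_x\xi+\Big[g\zeta(1-q^2)+\frac{2yq+\varepsilon(1+q^2)}{1-q^2}\Big]\sigma_z\xi=(E+g^2)\xi.$$

Because $y-g^2/4=R^2$, the bracket equals $\varepsilon+g\zeta+gR^2/\zeta+r$, where $r=2q^2(yq+\varepsilon)/(1-q^2)$. On the circle $\zeta=Re^{i\theta}$ the equation becomes

$$\big[K(A(E))+r\sigma_z\big]\xi=(E+g^2)\xi,\qquad |r|\le C\eta,\qquad \eta=\frac{g^3}{R}+\frac{|\varepsilon|g^2}{R^2}.\tag{14}$$

The map $\psi\mapsto\xi$ is not close to the identity at low photon numbers. It is, however, always close to a positive operator. Let $D$ be diagonal in the photon number, with entries

$$d_m=\big(R\,e^{-R^2}R^{2m}/m!\big)^{1/2}.$$

For $R\ge\frac13$, Stirling's formula gives the usual Poisson bounds

$$d_m\le Ce^{-|m-R^2|/R},\qquad d_m\ge c_L\quad\text{if } m\ge0,\ |m-R^2|\le LR.\tag{15}$$

We rescale $\xi$ by $(Re^{-R^2})^{1/2}$, so that

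$$\xi=F^{-1}(1+q\sigma_z)\sum_m\psi^{(m)}d_me^{im\theta}(1+q^2)^m.$$

The prefactor is $1+O(g)$, since $|q|\le3g/2$ and $y|q|^2\le g^2$. In the binomial expansion of the sum, the term containing $q^{2l}$ has norm at most

$$\sup_m d_m\frac{(m|q|^2)^l}{l!}\le g^{2l}\sup_m d_me^{m/4R^2}\le Cg^{2l}.$$

Therefore

$$\xi=D\psi+O(g).\tag{16}$$

### 3.4 Evolution inside a block

Let $D_k$ and $\xi_k$ belong to the eigenvector $\psi_k$ of a given block, and put $G_{lk}=\langle\psi_l|D_k|\psi_k\rangle$. We claim that $G=G_0+O(g)$, with $G_0$ Hermitian and $G_0\ge c$.

By (8) and Chebyshev's inequality, a unit vector $f$ of the block has at least half of its weight in $|m-R^2|\le LR$, for a constant $L$. By (15), $\langle f|D_1|f\rangle\ge c_1$, with $c_1$ independent of $\gamma$. This settles the case $d=1$.

For $d=2$, the identity $\partial_Ed_m=d_m(m-R^2+\frac12)/2R^2$ and (15) give $\sqrt{m+1}\,|\partial_Ed_m|\le C$. Hence $Z=D_2-D_1$ satisfies

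$$\|Z\|\le C|E_2-E_1|,\qquad\|[H,Z]\|\le Cg|E_2-E_1|,$$

again with constants independent of $\gamma$. The second bound gives $G_{12}-\overline{G_{21}}=\langle\psi_1|Z|\psi_2\rangle=O(g)$. By the first, we can fix $\gamma$ so small that the Hermitian part $G_0$ of $G$ is at least $c_1/2$. The claim follows.

Now take the scalar product of (14) with a vector $v_j$ of the block. Since $A(E)-A(\mathcal E)=2g(E-\mathcal E)/(R(E)+R(\mathcal E))$, we find

$$|(\mathcal E_j-E_k)T_{jk}|\le C\eta,\qquad T_{jk}=\Big\langle v_j\Big|1-\frac{2g\,\sigma_z\cos\theta}{R(E_k)+R(\mathcal E_j)}\Big|\xi_k\Big\rangle.\tag{17}$$

Thus $e^{-i\mathcal Et}T-Te^{-iEt}=O(\eta|t|)$. By (12) and (16), $T=M_0^\dagger G_0+O(g)$, and so

$$Y:=U_2G_0-G_0U_1=O(g+\eta|t|).$$

The positive factor can be removed by a device familiar from commutator inequalities [14]. Direct multiplication shows that

$$G_0(U_2-U_1)+(U_2-U_1)G_0=Y-U_1Y^\dagger U_2.$$

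Hence $U_2-U_1=\int_0^\infty e^{-xG_0}(Y-U_1Y^\dagger U_2)e^{-xG_0}dx$, which gives

$$\|U_2-U_1\|\le C(g+\eta|t|).\tag{18}$$

To sum over the blocks, note that $R(E)^2\ge c(E+C)$. Relative boundedness of the coupling gives $(N+1)^2\le C(H+C)^2$. By operator monotonicity, $(H+C)^{-p}\le C(N+1)^{-p}$ for $p=1,2$. Together with (12), this proves our main result.

**Theorem 1.** *Let $\Omega\le\Lambda$ and $g\le g_0(\Lambda)$. For every unit vector $\phi$ and every real $t$,*

$$\|(e^{-iHt}-U_F(t))\phi\|\le Cg+C|t|\Big(g^3\|(N+1)^{-1/2}\phi\|+|\varepsilon|g^2\|(N+1)^{-1}\phi\|\Big).\tag{19}$$

*In particular, $\|e^{-iHt}-U_F(t)\|\le C[g+(g^3+|\varepsilon|g^2)|t|]$.*

The same estimates locate the stationary states. Every row and column of $T$ has an entry of modulus at least $c$. So (17) gives $|E_j-\mathcal E_j|\le C\eta$ when both lists are in increasing order.

Suppose that the splitting $\Gamma$ of a two-member group exceeds a large multiple of $\eta$. Taking $t=\pi/|\mathcal E_2-E_1|$ in (18) bounds the off-diagonal entries of $M_0$ by $C(g+\eta/\Gamma)$. With suitable phases,

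$$\|\psi_j-v_j\|\le C(g+\eta/\Gamma).\tag{20}$$

For a one-member group the bound is $Cg$, by (12).

## 4 Entanglement, Rabi oscillations and revivals

### 4.1 The symmetric ring at resonance

We now take $\varepsilon=0$ and $\delta=\frac12$, as in ref. [1]. The parity $\sigma_x(-1)^N$ is conserved, and we choose all eigenvectors with definite parity. Using the half-period evolution, as in [15], define $\nu\in[0,1]$ by

$$\cos\pi\nu=\tfrac12\operatorname{tr}[i\sigma_xU(\pi)].\tag{21}$$

An eigenvector of $K(A)$ with eigenvalue $\lambda$ and parity $(-1)^{n-1}$ satisfies $e^{i\pi\lambda}\sigma_xU(\pi)u(0)=(-1)^{n-1}u(0)$. The eigenvalues of this parity are therefore $n-\frac12\pm\nu$ modulo 2, and we may take $\mu=\frac12+\nu$.

In each parity sector $K(A)$ is a Jacobi matrix. For $A>0$ its eigenvalues are simple, because the Wronskian of two decaying solutions vanishes. Hence $0<\nu<1$.

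For small $b=A/2$, elimination of all states other than $|+,n-1\rangle$ and $|-,n\rangle$ gives

$$\Big(\nu-\frac{b^2}{2+\nu}+O(b^4)\Big)\Big(\nu+\frac{b^2}{2-\nu}+O(b^4)\Big)=b^2.$$

It follows that

$$\nu=\frac A2-\frac{A^3}{64}+O(A^4),\qquad v_{n,\pm}=\frac{|+,n-1\rangle\pm|-,n\rangle}{\sqrt2}+O(A).\tag{22}$$

For large $A$, note that $e^{iA\sigma_z\sin\theta}U(\theta)$ is generated by an off-diagonal matrix with entries $\delta e^{\pm2iA\sin\theta}$. By van der Corput's lemma, the integral of $e^{2iA\sin\theta}$ over any subinterval of $[0,\pi]$ is $O(A^{-1/2})$. Its integral $I(x)$ over $[0,x]$ also obeys

$$|I(x)-I(\pi)\mathbf 1_{x>\pi/2}|\le C\min\{A^{-1/2},(A|x-\pi/2|)^{-1}\}.$$

The second Dyson term is thus $O(A^{-1}\log A)$ uniformly on $[0,\pi]$. So is the sum of all later terms, locally uniformly in complex $\delta$. The first term gives the familiar Bessel function [6]. Differentiating by Cauchy's estimate, we obtain

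$$\cos\pi\nu=\pi\delta J_0(2A)+O\Big(\frac{\log A}A\Big),\qquad \partial_\delta\nu=-J_0(2A)+O\Big(\frac{\log A}A\Big).\tag{23}$$

By (22), (23) and continuity, $c\min(A,1)\le\nu\le1-c$ for all $A>0$.

The Floquet levels are $\mathcal E_{n,\pm}=n-\frac12-g^2\pm\nu(A_{n,\pm})$, with $n\ge1$ and $A_{n,\pm}=2g\sqrt n+O(g)$. Levels of equal parity are at least $c\min(g\sqrt n,1)$ apart, so that $\eta/\Gamma\le Cg^2$ in (20). Levels of opposite parity do not mix. Labelling the $\psi_j$ within each parity sector and adjusting their phases, we conclude from (12) that $\|M-1\|\le Cg$.

By parity, the reduced state of the ring in $\psi_{n,\pm}$ is diagonal in the basis $|\pm\rangle$. Its weights are $(1+\langle\sigma_x\rangle)/2$ and $(1-\langle\sigma_x\rangle)/2$. The Hellmann–Feynman theorem for $K(A)$ evaluates $\langle\sigma_x\rangle$, and we arrive at the following statement.

**Theorem 2.** *For the symmetric ring at resonance, with the exact energies $E_j$,*

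$$\sup_{t\in\mathbb R}\Big\|e^{-iHt}-\sum_je^{-iE_jt}\,\Pi|v_j\rangle\langle v_j|\Pi\Big\|\le Cg.\tag{24}$$

*Uniformly in $n\ge1$, the entanglement of $\psi_{n,\pm}$ is determined by*

$$\langle\sigma_x\rangle=\pm\,\partial_\delta\nu(A_{n,\pm})+O(g).\tag{25}$$

Thus the population of either Floquet ladder is conserved up to $O(g)$ for all times, whatever the initial state.

By (23), $\partial_\delta\nu$ changes sign infinitely often. Choose $A_1<A_2$ at which its signs are opposite. The state $\psi_{n,\pm}$ is nondegenerate in its sector, so $\langle\sigma_x\rangle$ is continuous in $g$. For every large $n$, each of the two states is therefore *exactly* maximally entangled at some coupling with $A_1<2g\sqrt n<A_2$.

When $g\sqrt n$ is small, $\psi_{n,\pm}$ has the form (22) with error $O(g\sqrt n)$. Its two principal components $x_1,x_2$, taken real, satisfy $x_1^2+x_2^2=1+O(g^2n)$ and $(x_1\mp x_2)^2=O(g^2n)$. Hence $x_1x_2=\pm\frac12+O(g^2n)$. By the Cauchy–Schwarz inequality, all other eigenstates together contribute $O(g^2n)$ to the transition amplitude. For all times, then,

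$$|\langle-,n|e^{-iHt}|+,n-1\rangle|^2=\sin^2\frac{(E_{n,+}-E_{n,-})t}{2}+O(g^2n).\tag{26}$$

For $n=1$ this is the oscillation of ref. [1], now established without truncation.

Inserting (22) in (6), we get

$$E_{n,\pm}=n-\tfrac12-\tfrac12g^2\pm\big(g\sqrt n-\tfrac18g^3n^{3/2}\big)+O\big(g^3n^{-1/2}+g^4n^2\big).$$

The Jaynes–Cummings energies are $n-\frac12\pm g\sqrt n$. On the $n$-th doublet the error of the RWA is therefore at most

$$C\big[g\sqrt n+(g^2+g^3n^{3/2})|t|\big].\tag{27}$$

This replaces the rate $g^2n$ of (1) by $g^2+g^3n^{3/2}$. The new rate is attained by the upper state of the doublet.

### 4.2 A coherent field

We return to arbitrary $\delta$ and $\varepsilon$. Fix $A>0$, and let the initial state be $\chi\otimes|\sqrt{\bar n}\rangle$, with the field coherent and $2g\sqrt{\bar n}=A$. Constants may now depend on $A,\delta,\varepsilon$.

Let $c_m$ be the Fock amplitudes of the field, and put $k=m-\bar n$. Then $\|k^pc\|\le C_pg^{-p}$. From $c_{m-1}=c_m\sqrt{m/\bar n}$ we also get $\|Sc-c\|\le Cg$. The terms with $|k|>\bar n/2$ are smaller than any power of $g$ and may be dropped.

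For the other terms, $A(\mathcal E_{m,s})-A=O(g^2(1+|k|))$. The Fourier coefficients of $u_s$ and $\partial_Au_s$ decay rapidly. For arbitrary phases $\varphi_m$ we thus have

$$\sum_mc_me^{i\varphi_m}v_{m,s}=u_s(\theta)\sum_mc_me^{i\varphi_m}e^{im\theta}+O(g),\tag{28}$$

where $u_s$ is taken at amplitude $A$. For $\varphi_m=0$ we may replace $u_s(\theta)$ by $u_s(0)$, because $\|S^lc-c\|\le C|l|g$.

The initial state is therefore $\sum_{m,s}\chi_sc_mv_{m,s}+O(g)$, with $\chi_s=\langle u_s(0)|\chi\rangle$. By (12) and (19), it evolves by acquiring the phases $e^{-i\mathcal E_{m,s}t}$, with error $O(g+g^4|t|)$.

The first two derivatives of $\mu(2g\sqrt n)$ with respect to $n$, at $n=\bar n$, are

$$\beta=\frac{2g^2\mu'}A,\qquad\beta_2=\frac{4g^4(A\mu''-\mu')}{A^3}.$$

Equation (6) gives $R^2-\bar n=k+\frac12+s\mu+O(g^2(1+|k|))$, and then

$$\mathcal E_{m,s}=m-g^2+\beta\mu+s\big[\mu+\beta(k+\tfrac12)+\tfrac12\beta_2k^2\big]+O\big(g^4(1+|k|)+g^6|k|^3\big).$$

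The remainder, weighted with $c_m$, has norm $O(g^3)$. Define the field states

$$|f_s\rangle=\sum_mc_m\exp\big\{-it\big[m+s(\beta k+\tfrac12\beta_2k^2)\big]\big\}|m\rangle.$$

Comparison of neighbouring components shows that

$$\|Sf_s-e^{i(1+s\beta)t}f_s\|\le C(g+g^3|t|).\tag{29}$$

In (28) we may thus evaluate $u_s$ at $\theta=(1+s\beta)t$. Up to a global phase, the state is

$$|\Psi(t)\rangle=\sum_{s=\pm}\chi_se^{-is(\mu+\beta/2)t}\,u_s(t+s\beta t)\otimes|f_s\rangle+O(g+g^3|t|).\tag{30}$$

This is a controlled form of the two-branch picture of refs. [9,10], and it extends beyond the revivals.

The Rabi oscillations come from interference of the two branches, and their contrast is $|\langle f_-|f_+\rangle|$. Since $S$ is unitary, (29) gives $|\langle f_-|f_+\rangle\sin\beta t|\le C(g+g^3|t|)$. This is the collapse.

When $|\beta|t=\pi l$, the contrast equals $|\sum_mc_m^2e^{-i\beta_2tk^2}|$. The product $\bar n\beta_2t$ is then independent of $g$. By the central limit theorem the contrast tends to $|1+2i\bar n\beta_2t|^{-1/2}$, which proves the following.

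**Theorem 3.** *Fix any $\delta,\varepsilon$ and any $A>0$ with $\mu'(A)\ne0$. For each fixed $l\ge1$, the time of the $l$-th revival and its limiting contrast as $g\to0$ are*

$$t_l=\frac{\pi lA}{2g^2|\mu'(A)|},\qquad \rho_l=\Big[1+\pi^2l^2\Big(1-\frac{A\mu''(A)}{\mu'(A)}\Big)^2\Big]^{-1/4}.\tag{31}$$

*If $A\mu''=\mu'$, all revivals are complete. The state at $t_l$ is then, up to $O(gl)$, the product of a pure state of the ring and a coherent state of the field.*

The last assertion holds because, for $\beta_2=0$, the $f_\pm$ are coherent states that coincide up to a phase at $t_l$.

In the RWA at resonance $\mu''=0$, and (31) reduces to the known contrast $(1+\pi^2l^2)^{-1/4}$ [11]. At every detuning the RWA quasienergy is strictly concave in $A^2$, so it never gives a complete revival.

The true system behaves differently. For the symmetric ring at resonance, (23) shows that the analytic function $\mu$ has infinitely many isolated critical points. Between two consecutive ones, $\mu'/A$ has a nonzero extremum, and there $A\mu''=\mu'$. Complete revivals therefore occur at infinitely many amplitudes.

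## 5 Discussion

We have replaced the four-state description of the ring and the field by one that holds on the whole Hilbert space. For a symmetric ring it is accurate on every state for $t\ll g^{-3}$. On a coherent state it is accurate for $t\ll\sqrt{\bar n}\,g^{-3}$, which exceeds the Jaynes–Cummings revival time by a factor of order $g^{-2}$.

The scale $g^{-3}$ cannot be improved for the operator (7). Consider $\varepsilon=0$ and $\delta$ near $\frac32$, where $|+,0\rangle$ and $|-,3\rangle$ are resonant. The intermediate energy denominators are $\pm2$, so third order perturbation theory gives a minimal splitting $\frac12\sqrt6\,g^3+O(g^4)$. The two Floquet levels have $R^2=2+O(g^2)$ and are split by at least $\frac12\sqrt8\,g^3+O(g^4)$. The two evolutions therefore separate at times of order $g^{-3}$.

To indicate the scales, take $g=10^{-2}$ and $\bar n=2500$ at resonance, so that $A=1$. The bound (1) becomes empty within one field period. Equations (22) and (31) place the first revival at roughly $3\times10^4\,\omega_F^{-1}$, well inside $g^{-3}\omega_F^{-1}=10^6\,\omega_F^{-1}$.

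We have not evaluated $C$ and $g_0$, so these figures are orders of magnitude rather than certified error bars. Our theorems also concern the closed two-state model (2). To observe a complete revival, the coherence times must exceed $t_1$, and the higher levels of the two wells must remain unpopulated.
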